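\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\col}{\mathrm{col}}

\begin{document}
\title{Coloring squares of graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Havet, van den Heuvel, McDiarmid and Reed asked for the least constant $c$
such that the square of every graph of maximum degree $\Delta$ in a given
minor-closed class can be colored with $(c+o(1))\Delta$ colors.
We determine $c$ for every such class up to an absolute constant factor.
For graphs with no $K_t$ minor, $c$ is of order $t^{2/3}$, and for graphs of
treewidth at most $k$, it lies between $\sqrt{k+1}-1$ and $\sqrt{k+1}$.
\end{abstract}

\section{Introduction}
\label{sect-intro}

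In 1977, Wegner~\cite{wegner} studied colorings of the {\em square} $G^2$
of a graph $G$, in which two vertices are adjacent if their distance in $G$
is one or two. He conjectured that
$\chi(G^2)\le\lfloor 3\Delta/2\rfloor+1$ for every planar graph $G$ of
maximum degree $\Delta\ge 8$. Molloy and Salavatipour~\cite{molloy} proved
the bound $\lceil 5\Delta/3\rceil+78$. Havet, van den Heuvel, McDiarmid and
Reed~\cite{havet} proved the bound $(3/2+o(1))\Delta$, and did so for every
class of graphs that excludes some $K_{3,t}$ as a minor. Very recently, Lu and
Wang~\cite{lu} confirmed Wegner's conjecture for all sufficiently large
$\Delta$.

Wegner's problem is closely related to {\em cyclic colorings} of plane graphs,
in which the vertices of each face must get distinct colors; see Amini,
Esperet and van den Heuvel~\cite{amini} for a common treatment. In both
problems, the graph to be colored is a union of large cliques, and the number
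of colors depends on how these cliques can overlap. For instance, Azarija,
Erman, Kr\'al', Krnc and Stacho~\cite{azarija} showed that the coefficient
$3/2$ for cyclic colorings drops to $1$ if the large faces are
vertex-disjoint.

Much less is known about other minor-closed classes. Let $\F$ be a proper
minor-closed class that contains graphs of arbitrarily large maximum degree.
Let $c(\F)$ be the infimum of the numbers $c$ such that
$\chi(G^2)\le c\,\Delta(G)$ for all $G\in\F$ with $\Delta(G)$ large enough.
Krumke, Marathe and Ravi~\cite{krumke} showed that the square of a
$q$-degenerate graph is $(2q-1)\Delta$-degenerate. So $c(\F)$ is finite, and
it is $O(t\sqrt{\log t})$ for graphs with no $K_t$ minor by the theorem of
Kostochka~\cite{kostochka} and Thomason~\cite{thomason}.

Havet et al.~\cite{havet} asked for the value of $c(\F)$. They gave examples
showing that $c(\F)\ge 2$ for graphs with no $K_{4,4}$ minor, and suggested
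that these generalize to the lower bound $t/2$ for graphs with no $K_{t,t}$
minor. Lu and Wang~\cite[Section~8]{lu} return to the classes excluding $K_t$
or $K_{t,t}$, proving upper bounds and conjecturing the leading
constants.\footnote{The concluding section of~\cite{havet} is quoted from
memory. We know Section~8 of~\cite{lu} only from its description in the
introduction of that paper, so we do not compare with its exact statements.}
Every general upper bound on $c(\F)$ for these classes that we have seen is at
least linear in $t$.

The generalized examples are the following. For $m\ge 2$ and $n\ge 1$, the
graph $R(m,n)$ has a vertex $x_{ij}=x_{ji}$ for every two distinct
$i,j\in\{1,\ldots,m\}$, and $m$ further sets $V_1,\ldots,V_m$ of $n$ vertices
each. The vertex $x_{ij}$ is joined to all vertices of $V_i\cup V_j$, and
there are no other edges. If $n\ge m$, then the maximum degree is $\Delta=2n$,
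and $V_1\cup\cdots\cup V_m$ is a clique of order $m\Delta/2$ in the square.
The case $m=3$ is essentially Wegner's construction.

We prove that, up to an absolute constant factor, these graphs are the only
reason for $c(\F)$ to be large. This answers the question of Havet et al.\
within such a factor for all minor-closed classes at once. It follows that
$c(\F)$ is of order $t^{2/3}$ when $K_t$ or $K_{t,t}$ is excluded. In
particular, no lower bound linear in $t$ can hold. For graphs of bounded
treewidth, we determine $c(\F)$ with an additive error less than one; the order
of magnitude was known for graphs of diameter two from the work of
Pineda-Villavicencio and Wood~\cite{pineda}. We do not determine the exact
value of $c(\F)$ in general.

\section{Overview}
\label{sect-overview}

We start with notation. All graphs are finite and simple. The {\em coloring
number} $\col(J)$ of a graph $J$ is one more than the largest minimum degree
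of a subgraph of $J$. A greedy algorithm colors $J$ from any lists of size
$\col(J)$. Our upper bounds are on $\col(G^2)$, so they also hold for list
colorings.

For a class $\F$ as above, let $m(\F)$ be the largest $m$ such that
$R(m,n)\in\F$ for every $n$. This is well defined: $R(2,n)$ is a star,
$R(m,n)$ is a subgraph of $R(m+1,n)$, and $R(m+1,n)$ contains $K_{m,n}$.
Our main result is the following.

\begin{theorem}
\label{thm-main}
Let $\F$ be a proper minor-closed class of unbounded maximum degree, and let
$m=m(\F)$. There is a constant $K$ such that every $G\in\F$ satisfies
\[\col(G^2)\le(60m+113)\,\Delta(G)+K.\]
Consequently, $m/2\le c(\F)\le 120\,m$.
\end{theorem}

For complete and complete bipartite minors, this takes an explicit form.

\begin{theorem}
\label{thm-complete}
If $\F$ is the class of graphs with no $K_t$ minor, $t\ge 4$, then
$t^{2/3}/3\le c(\F)\le 960\,t^{2/3}$. If $\F$ is the class of graphs with no
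$K_{s,t}$ minor, $3\le s\le t$, then $\nu/3\le c(\F)\le 960\,\nu$, where
$\nu=\min\{s,(st)^{1/3}\}$.
\end{theorem}

For bounded treewidth, a different argument gives an asymptotically sharp
coefficient.

\begin{theorem}
\label{thm-tw}
Let $\F$ be the class of graphs of treewidth at most $k$, $k\ge 2$. Every
$G\in\F$ satisfies $\col(G^2)\le\sqrt{k+1}\,\Delta(G)+k+3$. Moreover,
$\sqrt{k+1}-1<c(\F)\le\sqrt{k+1}$.
\end{theorem}

The constant $K$ in Theorem~\ref{thm-main} depends on $\F$. Our last theorem
has no additive term, so it is also meaningful for small $\Delta$.

\begin{theorem}
\label{thm-uniform}
Let $G$ be a graph of maximum degree $\Delta\ge 1$. If every minor of $G$ has
average degree at most $d$, then $\col(G^2)\le 7000\,d^{2/3}\Delta$. In
particular, $\col(G^2)=O(t^{2/3}(\log t)^{1/3}\Delta)$ if $G$ has no $K_t$
minor.
\end{theorem}

The proof of Theorem~\ref{thm-main} resembles in outline the proof in~\cite{azarija}. There,
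vertices are removed and replaced with edges among their neighbors without
leaving the class of graphs considered. This excludes certain configurations,
and discharging shows that one of them would have to occur. In a minor-closed
class, a large set of vertices with common neighbors can be replaced with a
clique on these neighbors. In Section~\ref{sect-red}, we use this to find
configurations that reduce to $R(m+1,n)$ and so cannot occur. In
Section~\ref{sect-dis}, discharging shows that every subgraph of $G^2$ has
small average degree. The remaining three sections prove
Theorems~\ref{thm-complete}, \ref{thm-tw} and~\ref{thm-uniform}.

Two known results take the place of Euler's formula. The first one, due to
Gauthier, Le and Wollan, improves the constant in a theorem of DeVos,
Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{devos}.

\begin{theorem}[\cite{gauthier}]
\label{thm-immersion}
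Every graph of minimum degree at least $7t+7$ contains an immersion of $K_t$,
i.e., $t$ distinct vertices and pairwise edge-disjoint paths, one between each
two of these vertices.
\end{theorem}

The second one concerns the weak coloring numbers of Kierstead and
Yang~\cite{kierstead}. Given a linear order of the vertices of a graph, let
$W(v)$ be the set of vertices $u$ such that some path of length at most two
from $v$ to $u$ has $u$ as its smallest vertex. Note that $v\in W(v)$.

\begin{theorem}[\cite{heuvel}]
\label{thm-order}
For every proper minor-closed class, there is an integer $C$ such that each
graph in the class has a vertex order with $|W(v)|\le C$ for all vertices $v$.
\end{theorem}

\section{Reducible configurations}
\label{sect-red}

In this section and the next one, $\F$ is fixed and $m=m(\F)$. Choose $n_0$
such that $R(m+1,n_0)\notin\F$, and set $n_1=n_0+\binom{m+1}{2}$.

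Our first configuration is a subdivided dense graph in which every original
vertex has many copies.

\begin{lemma}
\label{lm-copies}
Let $G\in\F$ and let $X$ be a graph. Suppose that each vertex $P$ of $X$ is
assigned a set $T_P$ of $n_1$ vertices of $G$, and each edge $e$ of $X$ is
assigned a vertex $v_e$ of $G$, in such a way that
\begin{itemize}
\item the sets $T_P$ are pairwise disjoint,
\item the vertices $v_e$ are distinct and lie in none of the sets $T_P$, and
\item $v_e$ is adjacent to all vertices of $T_P$ whenever $P$ is an end of $e$.
\end{itemize}
Then $|E(X)|\le(7m+13)|V(X)|$.
\end{lemma}

\begin{proof}
Suppose that $X$ has more edges. Repeatedly deleting vertices of degree at most
$7m+13$ leaves a non-empty subgraph of minimum degree at least $7(m+1)+7$. By
Theorem~\ref{thm-immersion}, the graph $X$ has distinct vertices
$P_1,\ldots,P_{m+1}$ and edge-disjoint paths $\Pi_{ij}$ between $P_i$ and
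$P_j$, $1\le i<j\le m+1$.

Let $B_{ij}\subseteq V(G)$ consist of the vertices $v_e$ for the edges $e$ of
$\Pi_{ij}$, together with one vertex of $T_Q$ for each internal vertex $Q$ of
$\Pi_{ij}$. There are $\binom{m+1}{2}$ paths, so we can choose different
vertices of $T_Q$ for different paths and leave at least $n_0$ vertices of
$T_Q$ unused. The sets $B_{ij}$ are then pairwise disjoint. Each of them
induces a connected subgraph, since the vertex chosen in $T_Q$ is adjacent to
$v_e$ for both edges $e$ of the path that are incident with $Q$.

Let $V_i$ be a set of $n_0$ unused vertices of $T_{P_i}$. Considering the first
and the last edge of $\Pi_{ij}$, we see that every vertex of $V_i\cup V_j$ has
a neighbor in $B_{ij}$. Contracting each $B_{ij}$ to a vertex $x_{ij}$ shows
that $R(m+1,n_0)$ is a minor of $G$, which is impossible.
\end{proof}

We next extend Lemma~\ref{lm-copies} to weighted families of sets, where a
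vertex may lie in more than two of the sets. The passage from sets to a graph
is a standard random sampling.

\begin{lemma}
\label{lm-weights}
Let $G\in\F$ and let $\PP$ be a family of non-empty subsets of $V(G)$. Suppose
that there are pairwise disjoint sets $T_P$, $P\in\PP$, of $15n_1$ vertices
each, such that every vertex of $T_P$ is adjacent to every vertex of $P$. Let
$w$ be a non-negative function on $\PP$ with $\sum_{P\ni v}w(P)\le 1$ for each
vertex $v$. Let $\Omega$ be the sum of $w(P)w(Q)$ over all unordered pairs of
distinct intersecting sets $P,Q\in\PP$. Then
\[\Omega\le(30m+56)\sum_{P\in\PP}w(P).\]
\end{lemma}

\begin{proof}
For each such pair $\{P,Q\}$, fix a vertex of $P\cap Q$ and call it the
{\em witness} of the pair. Split every set $T_P$ into $15$ parts of size $n_1$,
and let $U_j$ be the union of the $j$-th parts. The sets $U_1,\ldots,U_{15}$
are disjoint. Hence, for some $j$, the pairs whose witness lies in $U_j$
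contribute at most $\Omega/15$ to $\Omega$. Fix this $j$, and call a pair
{\em usable} if its witness is not in $U_j$.

Select each $P\in\PP$ independently with probability $w(P)/2$. Let $X$ be the
graph on the selected sets in which $P$ and $Q$ are adjacent if $\{P,Q\}$ is
usable and no third selected set contains its witness. Distinct edges of $X$
have distinct witnesses. So Lemma~\ref{lm-copies} applies to $X$, with the
witnesses as the vertices $v_e$ and the $j$-th parts of the sets $T_P$. Thus
$|E(X)|\le(7m+13)|V(X)|$ in every outcome.

The sets containing a given vertex have total weight at most one. So, given that
$P$ and $Q$ are selected, a third set containing their witness is selected
with probability at most $1/2$. A usable pair is therefore an edge of $X$ with
probability at least $w(P)w(Q)/8$. Taking expectations, we get
\[\frac18\cdot\frac{14}{15}\,\Omega\le(7m+13)\cdot\frac12\sum_{P\in\PP}w(P).\]
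The lemma follows, since $\frac{30}{7}(7m+13)<30m+56$.
\end{proof}

\section{Discharging phase}
\label{sect-dis}

We now prove Theorem~\ref{thm-main}. Let $C$ be given by
Theorem~\ref{thm-order} for $\F$, and set $N=15n_1C$. Consider a graph $G\in\F$
of maximum degree $\Delta\ge 1$, ordered as in Theorem~\ref{thm-order}, and a
non-empty set $S\subseteq V(G)$. We will bound the average degree of the
subgraph $G^2[S]$ of $G^2$ induced by $S$.

For $x\in S$, let $B(x)$ be the set of neighbors of $x$ in $G$ that are smaller
than $x$. As $B(x)\subseteq W(x)$, we have $|B(x)|\le C$. A {\em prefix} of $x$
is a non-empty initial segment of $B(x)$. A set is {\em heavy} if it is a prefix
of at least $N$ vertices of $S$. Let $P(x)$ be the longest heavy prefix of $x$,
and let $P(x)=\emptyset$ if there is none.

Every edge of $G^2[S]$ starts with one unit of charge. An edge $xy$ sends its
charge according to the first of the following rules that applies to it, for
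some naming of its ends.

\begin{description}
\item[Rule 1]
If $x\in W(y)$, the charge goes to $y$.
\item[Rule 2]
If some vertex of $B(x)\cap B(y)$ is not in $P(x)$, the charge goes to $y$.
\item[Rule 3]
If $P(x)=P(y)\ne\emptyset$, each of $x$ and $y$ gets half of the charge.
\item[Rule 4]
If $P(x)$ and $P(y)$ are distinct and intersect, the charge is shared equally
among all vertices of $S$.
\end{description}

Some rule always applies. Indeed, let $x<y$ and suppose that Rule~1 does not
apply. Then $x$ and $y$ are not adjacent in $G$, and all their common neighbors
are smaller than $x$. So $B(x)\cap B(y)\ne\emptyset$. If Rule~2 does not apply
either, then $P(x)\cap P(y)\ne\emptyset$, and Rule~3 or Rule~4 applies.

We begin with the charge sent by the first three rules.

\begin{lemma}
\label{lm-local}
Every vertex $y\in S$ receives at most $C+2^CCN+\Delta/2$ units of charge by
Rules 1, 2 and 3.
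\end{lemma}

\begin{proof}
Rule~1 brings at most $|W(y)|\le C$ units.

For Rule~2, fix $v\in B(y)$; there are at most $C$ choices. Suppose that
$x\in S$ and $v\in B(x)\setminus P(x)$. The prefix of $x$ that ends with $v$ is
longer than $P(x)$, so it is not heavy. It is a subset of $W(v)$, because each
of its vertices $u\ne v$ is the smallest vertex of the path $vxu$. There are at
most $2^C$ subsets of $W(v)$, and each one that is not heavy is a prefix of
fewer than $N$ vertices of $S$. Hence Rule~2 brings at most $2^CCN$ units.

Finally, if $P(y)\ne\emptyset$, then all vertices $x$ with $P(x)=P(y)$ are
neighbors of one fixed vertex of $P(y)$. So Rule~3 brings at most $\Delta/2$
units.
\end{proof}

The last rule is handled by the configurations of the previous section.

\begin{lemma}
\label{lm-global}
Every vertex of $S$ receives at most $(30m+56)\Delta$ units of charge by
Rule~4.
\end{lemma}

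\begin{proof}
Let $\PP$ be the family of the non-empty sets $P(x)$, $x\in S$. Each $P\in\PP$
is a prefix of at least $N=15n_1C$ vertices, and each vertex has at most $C$
prefixes. So for any $j$ members of $\PP$, at least $15n_1j$ vertices have one
of them as a prefix. By Hall's theorem, there are pairwise disjoint sets $T_P$
of $15n_1$ vertices such that $P$ is a prefix of every vertex of $T_P$. In
particular, each vertex of $T_P$ is adjacent to all vertices of $P$.

Let $w(P)$ be the number of vertices $x\in S$ with $P(x)=P$, divided by
$\Delta$. If $v\in P(x)$, then $x$ is a neighbor of $v$. Hence
$\sum_{P\ni v}w(P)\le 1$ for every $v$, and Lemma~\ref{lm-weights} applies. The
number of edges that use Rule~4 is at most
\[\Delta^2\Omega\le(30m+56)\Delta^2\sum_{P\in\PP}w(P)\le(30m+56)\Delta|S|.\]
Their charge is shared equally among the vertices of $S$.
\end{proof}

The two lemmas give our main result.

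\begin{proof}[Proof of Theorem~\ref{thm-main}]
The total charge is the number of edges of $G^2[S]$. By Lemmas~\ref{lm-local}
and~\ref{lm-global}, the average degree of $G^2[S]$ is at most
\[(60m+113)\Delta+2C+2^{C+1}CN.\]
As $S$ was arbitrary, the bound on $\col(G^2)$ holds with $K=2C+2^{C+1}CN+1$
(it is trivial if $\Delta=0$). Since $m\ge 2$, we get $c(\F)\le 120m$. The
graphs $R(m,n)$ show that $c(\F)\ge m/2$.
\end{proof}

\section{Complete and complete bipartite minors}
\label{sect-complete}

To apply Theorem~\ref{thm-main}, we need to know which graphs are minors of
$R(m,n)$. Let $L_m$ be the line graph of $K_m$. We identify its vertices with
the vertices $x_{ij}$ of $R(m,n)$, so the neighborhood of each vertex of
$V_1\cup\cdots\cup V_m$ is a clique of $L_m$. The graph $L_m$ has
$m(m-1)(m-2)/2$ edges. Its largest complete minor has order $\Theta(m^{3/2})$,
as follows from results on products of complete graphs~\cite{chandran,wood}. We
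prove what we need directly.

\begin{lemma}
\label{lm-upper}
If a graph $H$ of minimum degree at least $m$ is a minor of $R(m,n)$, then $H$
has at most $m(m-1)(m-2)/2$ edges.
\end{lemma}

\begin{proof}
Consider the branch sets of an $H$ minor, and let $V=V_1\cup\cdots\cup V_m$. The
set $V$ is independent and its vertices have degree $m-1$. So no branch set is
contained in $V$. Remove the vertices of $V$ from all the branch sets. What
remains of each branch set is connected in $L_m$, since the neighbors of a
removed vertex are pairwise adjacent in $L_m$.

Suppose that a removed vertex $z$ of one branch set is adjacent to a vertex $x$
of another. Then $z$ also has a neighbor $x'$ in its own branch set, and $xx'$
is an edge of $L_m$. Hence adjacent branch sets stay adjacent, and $H$ is a minor
of $L_m$.
\end{proof}

In the other direction, we have the following.

\begin{lemma}
\label{lm-lower}
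Let $s\le t\le s^2$ and $\mu=(st)^{1/3}$. Then $K_{s,t}$ is a minor of $R(M,M^2)$
for some $M\le 8\mu$.
\end{lemma}

\begin{proof}
Note that $1\le\mu\le s\le t$. Set $\alpha=\lceil t/\mu\rceil$,
$\beta=\lceil s/\mu\rceil$ and $M=\alpha\beta+2\lceil\mu\rceil$. Then
$\alpha\beta\le 4st/\mu^2=4\mu$, so $M\le 8\mu$. The graph $L_M$ is a minor of
$R(M,M^2)$: each edge $x_{ia}x_{ib}$ can be obtained by suppressing its own
vertex of $V_i$. It remains to find $K_{s,t}$ in $L_M$.

Arrange $\alpha\beta$ vertices of $K_M$ in an array with $\beta$ rows and
$\alpha$ columns. Color $\lceil\mu\rceil$ of the other vertices red and the
remaining $\lceil\mu\rceil$ blue. For each red vertex and each row, the edges of
$K_M$ between them form a {\em red set}. For each blue vertex and each column,
the edges between them form a {\em blue set}. These sets are pairwise disjoint
cliques of $L_M$. There are at least $\mu\beta\ge s$ red sets and at least
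$\mu\alpha\ge t$ blue sets. Every row meets every column, so every red set is
adjacent in $L_M$ to every blue set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-complete}]
Let $\F$ be the class of graphs with no $K_{s,t}$ minor. If $t>s^2$, then
$\nu=s$, and $m(\F)\le s$ because $R(s+1,t)$ contains $K_{s,t}$. Otherwise,
$\nu=(st)^{1/3}$, and $m(\F)<8\nu$ by Lemma~\ref{lm-lower}. In both cases,
Theorem~\ref{thm-main} gives $c(\F)\le 960\nu$.

Now let $m=\lfloor\nu\rfloor$, so $m\ge 2$. The graph $K_{s,t}$ has minimum degree
$s\ge m$ and $st\ge m^3$ edges. By Lemma~\ref{lm-upper}, $R(m,n)\in\F$ for all
$n$. Hence $c(\F)\ge m/2\ge\nu/3$.

A graph with no $K_t$ minor has no $K_{t,t}$ minor, which gives the upper bound
for $K_t$. For the lower bound, let $m=\lfloor t^{2/3}\rfloor$. Then
$2\le m\le t-1$ and
\[m(m-1)(m-2)<m^3(1-1/t)\le t(t-1).\]
By Lemma~\ref{lm-upper}, no graph $R(m,n)$ has a $K_t$ minor. So the constant is
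at least $m/2\ge t^{2/3}/3$.
\end{proof}

\section{Bounded treewidth}
\label{sect-tw}

The choice of a node in the next proof is similar to the one used by Harvey and
Wood~\cite{harvey} to bound the treewidth of a line graph in terms of the minimum
degree.

\begin{proof}[Proof of Theorem~\ref{thm-tw}]
Let $G$ have treewidth at most $k$ and maximum degree $\Delta\ge 1$. Set $b=k+1$,
and let $D$ be the least even integer with $D\ge\sqrt b\,\Delta$. Suppose that
$G^2[S]$ has minimum degree at least $D+b$ for some non-empty $S\subseteq V(G)$.
A contradiction will show that $\col(G^2)\le D+b\le\sqrt{k+1}\,\Delta+k+3$.

Take a rooted tree decomposition of $G$ with bags $B_u$ of size at most $b$, in
the following standard form. The root and the leaves have empty bags. A node
that is not a leaf has either one child, whose bag differs from its own in one
vertex, or two children, whose bags equal its own. Let $A_u$ be the set of
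vertices of $S\setminus B_u$ that appear in a bag of a descendant of $u$. Define
\[\sigma_u=\frac{|A_u|}{D}\qquad\mbox{and}\qquad
  \tau_u=\frac{1}{b\Delta}\sum_{v\in B_u}a_v,\]
where $a_v$ is the number of neighbors of $v$ in $A_u$. Note that
$0\le\tau_u\le 1$. We claim that
\begin{equation}
|\tau_u-1/2|<|\sigma_u-1/2|\qquad\mbox{whenever $A_u\ne\emptyset$.}
\label{eq-tw}
\end{equation}
Indeed, every $x\in A_u$ is adjacent in $G^2$ to more than $D-|A_u|$ vertices of
$S\setminus(A_u\cup B_u)$. The bag $B_u$ separates these vertices from $x$ in
$G$, so each of them has a common neighbor with $x$ in $B_u$. By the concavity
of the function $a(\Delta-a)$, adding zero terms if $|B_u|<b$, we obtain
\[|A_u|\,(D-|A_u|)<\sum_{v\in B_u}a_v(\Delta-a_v)
  \le b\Delta^2\tau_u(1-\tau_u)\le D^2\tau_u(1-\tau_u).\]
Thus $\sigma_u(1-\sigma_u)<\tau_u(1-\tau_u)$, which is~(\ref{eq-tw}).

We have $\sigma_u>1$ at the root and $\sigma_u=0$ at the leaves. Choose a node
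$u$ with $\sigma_u\ge 1/2$ that is farthest from the root. By~(\ref{eq-tw}),
$\sigma_u>1/2$, and hence $\tau_u<\sigma_u$. If $u$ had only one child $u'$, then
$|A_u|\le|A_{u'}|+1\le D/2$ as $D$ is even, which is not the case.

So $u$ has two children $u'$ and $u''$, and $A_u$ is the disjoint union of
$A_{u'}$ and $A_{u''}$. Both of these sets have fewer than $D/2$ elements, so
both are non-empty. By~(\ref{eq-tw}), $\tau_{u'}>\sigma_{u'}$ and
$\tau_{u''}>\sigma_{u''}$. The three bags are equal, and therefore
\[\tau_u=\tau_{u'}+\tau_{u''}>\sigma_{u'}+\sigma_{u''}=\sigma_u.\]
This is the desired contradiction.

For the lower bound, let $m=\lfloor 2\sqrt{k+1}\rfloor-1$. For $i=1,\ldots,m$ in
this order, and for each $z\in V_i$, form a bag consisting of $z$ and all
vertices $x_{pq}$ with $p<q$ and $p\le i\le q$. These bags form a path
decomposition of $R(m,n)$, and each has $i(m-i+1)\le(m+1)^2/4\le k+1$ vertices.
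Hence $c(\F)\ge m/2>\sqrt{k+1}-1$.
\end{proof}

\section{Small maximum degree}
\label{sect-small}

If $\Delta$ is small, there may be no heavy sets, and we construct a dense minor
directly. Random contractions of stars were used in a similar way by K\"uhn and
Osthus~\cite{kuhn} and by Krivelevich and Sudakov~\cite{krivelevich} for graphs
with no $K_{s,s}$ subgraph. As our graphs may have many $4$-cycles, we contract
trees of depth two, and we fix one common neighbor for each pair of vertices.

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
Since $G$ has an edge, $d\ge 1$. Let $r=\lceil 256\,d^{2/3}\rceil$, so
$27r+1\le 7000\,d^{2/3}$. Suppose that $G^2[S]$ has minimum degree at least
$(27r+1)\Delta$ for some non-empty $S\subseteq V(G)$. Then at least
$27r\Delta|S|/2$ pairs of vertices of $S$ are at distance exactly two in $G$. For
each such pair $\{x,y\}$, fix a common neighbor $v(x,y)$.

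We first separate the roles of the vertices. Partition $V(G)$ uniformly at random
into three classes, and let $Z$ be the third one. Keep a pair $\{x,y\}$ if it has
one vertex in each of the first two classes and $v(x,y)\in Z$. This happens with
probability $2/27$. Fix a partition for which at least $r\Delta|S|$ pairs are
kept. The kept pairs form a bipartite graph on at most $|S|$ vertices, which has
a subgraph of minimum degree at least $r\Delta$. Let $A$ and $Y$ be the sides of
this subgraph, named so that $|A|\ge|Y|$. Retain exactly $r\Delta$ edges at each
vertex of $A$, and call the resulting graph $J$. As degrees in $G^2$ are at most
$\Delta^2$, we have $r\le\Delta$.

A {\em route} from $x$ to $x'$ is a triple $(x,y,x')$ such that $y\in Y$, both
$xy$ and $x'y$ are edges of $J$, and $v(x,y)\ne v(x',y)$. In particular,
$x\ne x'$. Given an edge $xy$ of $J$, at most $\Delta$ vertices $x'$ have
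$v(x',y)=v(x,y)$. By the Cauchy--Schwarz inequality and $|Y|\le|A|$, the number
of routes is at least
\begin{equation}
\sum_{y\in Y}\deg_J(y)\,(\deg_J(y)-\Delta)\ge(r\Delta)^2|A|-r\Delta^2|A|
\ge\frac{(r\Delta)^2|A|}{2}.
\label{eq-routes}
\end{equation}

Set $\alpha=\sqrt r/(8\Delta)$, $p=1/\sqrt r$ and $\beta=1/(8\Delta)$. Note that
$\alpha\le 1$ and $p\le 1/16$. We make the following independent random choices.
Each vertex of $A$ is a {\em root} with probability $\alpha$. Each edge of $G$
between $A$ and $Z$ is {\em active} with probability $p$, and each edge of $G$
between $Z$ and $Y$ is active with probability $\beta$.

A vertex $v\in Z$ is {\em attached} to a root $x$ if $x$ is the only root joined
to $v$ by an active edge. A vertex $y\in Y$ is attached to $v\in Z$ if $vy$ is
the only active edge at $y$. The {\em branch set} of a root $x$ consists of $x$,
the vertices attached to $x$, and the vertices attached to those. The branch
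sets are disjoint and connected, so they define a minor $H$ of $G$ whose vertices
are the roots.

Consider a route $(x,y,x')$, and write $v=v(x,y)$ and $v'=v(x',y)$. The route is
{\em open} if $x$ and $x'$ are roots and the edges $xv$, $vy$ and $x'v'$ are
active. This has probability $\alpha^2p^2\beta$. Condition on this event, and
consider the following four ways to fail.
\begin{itemize}
\item The vertex $v$ is not attached to $x$. Treating the root $x'$ separately,
we see that this has probability at most $p+\Delta\alpha p\le 3/16$.
\item The vertex $v'$ is not attached to $x'$. This also has probability at most
$3/16$.
\item The vertex $y$ is not attached to $v$. This has probability at most
$\Delta\beta=1/8$.
\item Another route $(x,z,x')$ is open. At most $2\Delta$ such routes have
$v(x,z)=v$ or $v(x',z)=v'$. Each of them is open with probability at most
$\beta$, since $z\ne y$. There are at most $\deg_J(x)=r\Delta$ remaining routes,
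and each is open with probability $p^2\beta$. The total is at most
$2\Delta\beta+r\Delta p^2\beta=3/8$.
\end{itemize}
With conditional probability at least $1/8$, none of these occurs. In that case,
the edge $yv'$ makes $x$ and $x'$ adjacent in $H$, and $(x,y,x')$ is the only open
route from $x$ to $x'$.

It follows from~(\ref{eq-routes}) that the expected number of ordered pairs of
adjacent vertices of $H$ is at least
\[\frac{\alpha^2p^2\beta}{8}\cdot\frac{(r\Delta)^2|A|}{2}
  =\frac{r^{3/2}}{1024}\,\alpha|A|\ge 4d\,\alpha|A|.\]
On the other hand, the number of these pairs is always at most $d\,|V(H)|$, and
the expectation of $|V(H)|$ is $\alpha|A|$. This contradiction shows that
$\col(G^2)\le(27r+1)\Delta$.

The last assertion of the theorem holds because graphs with no $K_t$ minor have
average degree $O(t\sqrt{\log t})$~\cite{kostochka,thomason}.
\end{proof}

The exponent $2/3$ in Theorem~\ref{thm-uniform} cannot be lowered. By
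Lemma~\ref{lm-upper}, every minor of $R(m,n)$ has minimum degree less than
$m^{3/2}$. Hence every minor has average degree at most $2m^{3/2}$, while the
square of $R(m,n)$ needs $m\Delta/2$ colors when $n\ge m$.

\end{document}
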